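\documentclass[a4paper]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage[hypertexnames=false]{hyperref}

\title{Tautological rings and trivial handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' theorem that the tautological ring, fixing a point, of $N \# S^{2a} \times S^{2b}$ surjects onto that of $N$, by realising the connected sum as a hypersurface in $N \times \bR$.
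\end{abstract}
\maketitle

\section{Introduction and statement of result}

\subsection{Tautological rings}

Let $N$ be a smooth $d$-manifold which is closed, connected, and oriented. Cohomology will always have rational coefficients. A smooth oriented $N$-bundle $\pi \colon E \to B$ has a vertical tangent bundle $T_\pi$, and each $c \in H^*(B\SO(d))$ determines a \emph{tautological class}
$$\kappa_c(\pi) = \int_\pi c(T_\pi) \in H^{|c|-d}(B).$$
A section $s \colon B \to E$ provides further classes $c(s^*T_\pi) \in H^{|c|}(B)$. Bundles with a section are classified by the space $B\Diff^+(N,\star)$, and for the universal one we abbreviate these two kinds of classes to $\kappa_c$ and $c$. Together they generate the \emph{tautological ring fixing a point},
$$R^*(N,\star) \subset H^*(B\Diff^+(N,\star)).$$

\vspace{1ex}

\noindent\textbf{Context.} For surfaces the study of such rings goes back to Mumford \cite{Mumford}. In higher dimensions it was taken up by Grigoriev, Galatius, and Randal-Williams \cite{Grigoriev, GGRW, RWPhenomena}, and for definite 4-manifolds by Baraglia \cite{Baraglia}. The effect of a connected sum with $S^{2a} \times S^{2b}$ was found by Randal-Williams \cite{RW}, whose argument is the only earlier proof of the theorem below that we know of.

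\subsection{Main result}

Let $d=2n$. We write $e$ for the Euler class and $p_I$ for a monomial, possibly empty, in the Pontrjagin classes $p_1, \ldots, p_n$. Since $e^2=p_n$, the classes $p_I$ and $ep_I$ form a basis of $H^*(B\SO(2n))$. Our purpose is to give a simpler proof of the following.

\begin{theorem}[{\cite[Theorem 1.1]{RW}}]\label{thm:Main}
If $N$ has dimension $2(a+b)$, with $a,b \geq 1$, then there is a surjective ring homomorphism
\begin{align*}
R^*(N \# S^{2a} \times S^{2b}, \star) &\lra R^*(N, \star)\\
\kappa_{p_I} & \longmapsto \kappa_{p_I}\\
\kappa_{ep_I} & \longmapsto \kappa_{ep_I} + 2 p_I\\
c &\longmapsto c.
\end{align*}
\end{theorem}

(The condition $a,b\geq 1$ just says that $S^{2a} \times S^{2b}$ is connected.) The idea is to stabilise an $N$-bundle $E$ \emph{inside} $E \times \bR$, by attaching a handle near the section. The new bundle then projects to the old one, by a map which has degree one and preserves Pontrjagin classes. Only the Euler class changes, and it changes only near the section, where every class is pulled back from the base.

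\begin{remark}\
\begin{enumerate}[(i)]
\item From \cite{RW} we keep the plan of building a stabilised bundle after reducing the tangent bundle along the section to a maximal torus, a base change which is injective on cohomology. What is new is the calculation of its tautological classes. In \cite{RW} this is done by constructing a bundle of cobordisms and a vector bundle on it extending the vertical tangent bundles, deducing a connected sum formula with a sphere bundle as correction term, and evaluating the contribution of $S^{2a} \times S^{2b}$ by localisation in equivariant cohomology. Here these steps are all replaced by the vanishing of one cup product, \eqref{eq:Key}. Also, the marked point does not move, so the formula $c \mapsto c$ needs no analysis of fixed points. On the other hand the method of \cite{RW} applies to further summands, such as $\mathbb{CP}^2$, and ours does not.

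\item The individual ingredients are familiar. Fibrewise surgery is used by Madsen and Weiss \cite{MW}, and actions of $\SO(n) \times \SO(n)$ on $\#^g S^n \times S^n$ are used in \cite{GGRW} to detect the classes $\kappa_{ep_i}$. That stably tangential maps of degree one preserve the fibre integrals of stable classes is well known; see \cite[Section 3.1]{Bustamante} for a recent use. Taking $p_I$ out of the integral defining $\kappa_{ep_I}$ is how sphere bundles are treated in \cite{GGRW} and \cite[Lemma 2.4]{RW}.
\end{enumerate}
\end{remark}

Section \ref{sec:General} contains the construction and the calculation, for any product of two spheres. Theorem \ref{thm:Main} is deduced in Section \ref{sec:Proof}, and Section \ref{sec:Odd} records what the same argument gives when odd-dimensional spheres are allowed.

\section{The general construction}\label{sec:General}

Let $d=k+l$ with $k,l \geq 1$. In this section $\pi \colon E \to B$ is a smooth oriented $N$-bundle over a path-connected paracompact base, $s$ is a section, and the oriented vector bundle $V = s^*T_\pi$ is given a reduction of structure group to
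$$G = \SO(k) \times \SO(l).$$
Using a fibrewise exponential map, radially rescaled, we identify $V$ with an open tubular neighbourhood of $s(B)$ in $E$. Let $D \subset \bR^d$ be the closed disc of radius 4, and $D(V) \subset V \subset E$ be the corresponding disc bundle.

\subsection{Parametrised handle attachment}

For $k=l=1$ the following construction stands half a torus on a plane, as an arch over the origin.

\begin{proposition}\label{prop:Handle}
There is a smooth oriented bundle $\pi' \colon E' \to B$ with fibre $N' \cong N \# S^k \times S^l$, which is a bundle of hypersurfaces in $E \times \bR$ and which coincides with $E \times \{0\}$, orientation included,
\begin{enumerate}[(i)]
\item outside $D(V) \times \bR$, and
\item near $s(B) \times \{0\}$.
\end{enumerate}
In particular $s'=(s,0)$ is a section of $\pi'$, and $(s')^*T_{\pi'} = V$ as oriented bundles.
\end{proposition}

\begin{proof}
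Give $\bR^k \times \bR^l \times \bR$ coordinates $(x,y,t)$, and let $u+1$ be the distance to the $k$-sphere $\{|x|^2+t^2=4,\ y=0\}$, so that $\{u \leq 0\}$ is a solid torus $S^k \times D^{l+1}$. The two pieces of
$$\{t=0,\ u \geq 0\} \cup \{u=0,\ t \geq 0\}$$
meet orthogonally. We round the corner by setting $H = (u,t)^{-1}(\gamma)$, where $\gamma \subset \bR^2$ is the boundary of the first quadrant, smoothed in a small neighbourhood of its vertex. The hypersurface $H$ is $G$-invariant, because $u$ and $t$ are. It coincides with $\bR^d \times \{0\}$ outside $D \times \bR$ and near the origin.

Given an oriented chart $\bR^d \subset N$, let $N' \subset N \times \bR$ be obtained from $N \times \{0\}$ by replacing $\bR^d \times \{0\}$ with $H$. This is surgery on the standard embedding
$$S^{k-1} \times D^{l+1} \lra \bR^k \times \bR^l, \qquad (\theta,(r,y)) \longmapsto ((2+r)\theta, y),$$
whose image $\{t=0,\ u \leq 0\}$ is exchanged for $\{u=0,\ t \geq 0\} \cong D^k \times S^l$. The standard surgery turns $S^d = S^{k-1} \times D^{l+1} \cup D^k \times S^l$ into the double of $D^k \times S^l$, which is $S^k \times S^l$. It therefore turns $N = N \# S^d$ into $N' \cong N \# S^k \times S^l$, oriented compatibly with the part of $N$ that was not removed.

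As $H$ is $G$-invariant we may make this replacement in every fibre of $V \subset E$, and we call the result $E'$. By the parametrised isotopy extension theorem \cite{Palais}, a continuous family of embeddings $D \to N$ can locally be made constant by a continuous family of diffeomorphisms of $N$. So local $G$-trivialisations of $D(V)$ extend, over small open sets $U \subset B$, to trivialisations of $E$. In these $E'$ is $U \times N'$, so it is a smooth bundle.
\end{proof}

\subsection{Comparing tautological classes}

Fibre integration is the edge homomorphism $H^*(E) \to H^{*-d}(B;H^d(N)) = H^{*-d}(B)$ of the Serre spectral sequence. Thus it is $H^*(B)$-linear, in degree $d$ it is evaluation on the fibre, and it commutes with pullback along maps over $B$ which have degree one on the fibres.

\begin{proposition}\label{prop:Compare}
In $H^*(B)$ we have $\kappa_{p_I}(\pi') = \kappa_{p_I}(\pi)$ and, if $d$ is even,
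$$\kappa_{ep_I}(\pi') = \kappa_{ep_I}(\pi) + \big(\chi(N')-\chi(N)\big)\, p_I(V).$$
\end{proposition}

\begin{proof}
Let $f \colon E' \subset E \times \bR \to E$ be the projection. Over $E \setminus D(V)$ it is an orientation-preserving fibrewise diffeomorphism, so it has degree one on the fibres and $\int_{\pi'} \circ f^* = \int_\pi$. The normal line bundle of $E'$ is oriented, hence trivial, so $T_{\pi'} \oplus \bR \cong f^*T_\pi \oplus \bR$ and $p_I(T_{\pi'}) = f^*p_I(T_\pi)$. Integrating this gives the first identity.

For the second, consider the classes
$$\alpha = e(T_{\pi'}) - f^*e(T_\pi) \in H^*(E'), \qquad \beta = p_I(T_\pi) - \pi^*p_I(V) \in H^*(E).$$
The class $\alpha$ vanishes on $f^{-1}(E \setminus D(V))$, where $f$ identifies the oriented vertical tangent bundles. The class $\beta$ vanishes on $V$, because $s^*\beta=0$ and $V$ deformation retracts to $s(B)$. The open sets $f^{-1}(E \setminus D(V))$ and $f^{-1}(V)$ cover $E'$, so the relative cup product shows that
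\begin{equation}\label{eq:Key}
\alpha \cdot f^*\beta = 0.
\end{equation}
Hence
$$\kappa_{ep_I}(\pi') - \kappa_{ep_I}(\pi) = \int_{\pi'} \alpha \cdot f^*p_I(T_\pi) = \int_{\pi'} \alpha \cdot (\pi')^*p_I(V) = \left(\int_{\pi'}\alpha\right) p_I(V),$$
and $\int_{\pi'} \alpha = \chi(N')-\chi(N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}: Stabilisation by even spheres}\label{sec:Proof}

The reduction of structure group is supplied by the splitting principle. We recall its proof, which is the usual transfer argument, as in \cite[Section 2.2]{RW}.

\begin{lemma}\label{lem:Split}
Let $W \to X$ be an oriented vector bundle of rank $m$ over a path-connected paracompact space. There is a fibre bundle $\rho \colon B \to X$ with compact connected fibre such that $\rho^*$ is injective on cohomology and $\rho^*W$ is a sum of oriented 2-plane bundles, together with a trivial line if $m$ is odd.
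\end{lemma}

\begin{proof}
Let $B$ be the quotient of the oriented orthonormal frame bundle of $W$ by the standard maximal torus $\bT \leq \SO(m)$, so that $\rho^*W$ splits as required. For $z \in H^*(X)$ we have $\int_\rho e(T_\rho) \cdot \rho^*z = \chi(\SO(m)/\bT) \cdot z$. This Euler characteristic is the order of the Weyl group \cite{HS}, so is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Lemma \ref{lem:Split} with $X$ a CW model of $B\Diff^+(N,\star)$ and $W$ the vertical tangent bundle along the universal section. Pull the universal bundle and its section back to $B$. Grouping the 2-plane bundles reduces the structure group of $V=\rho^*W$ to $\SO(2a) \times \SO(2b)$, so Proposition \ref{prop:Handle} gives a bundle with section $(\pi',s')$, classified by a map
$$\psi \colon B \lra B\Diff^+(N \# S^{2a} \times S^{2b}, \star).$$
As $\chi(N \# S^{2a} \times S^{2b}) = \chi(N)+2$ and $(s')^*T_{\pi'}=V$, Proposition \ref{prop:Compare} gives
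$$\psi^*\kappa_{p_I} = \rho^*\kappa_{p_I}, \qquad \psi^*\kappa_{ep_I} = \rho^*(\kappa_{ep_I}+2p_I), \qquad \psi^*c = \rho^*c.$$
So $\psi^*$ carries $R^*(N \# S^{2a} \times S^{2b},\star)$ into $\rho^*R^*(N,\star)$. Since $\rho^*$ is injective, $(\rho^*)^{-1} \circ \psi^*$ is a ring homomorphism given by the stated formula. It is surjective because the generators $\kappa_{p_I}$, $\kappa_{ep_I}$, and $c$ are the images of $\kappa_{p_I}$, $\kappa_{ep_I}-2p_I$, and $c$.
\end{proof}

\section{Stabilisation by other products of spheres}\label{sec:Odd}

Suppose first that $d=k+l$ is odd. Lemma \ref{lem:Split} still reduces the structure group of $V$ to $\SO(k) \times \SO(l)$, with the trivial line placed in the summand of odd rank, and now the classes $p_I$ span $H^*(B\SO(d))$. The proof above therefore gives a surjective ring homomorphism
$$R^*(N \# S^k \times S^l,\star) \lra R^*(N,\star), \qquad \kappa_c \longmapsto \kappa_c, \quad c \longmapsto c.$$

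If $k$ and $l$ are both odd then the Euler class obstructs such a reduction. In this case pass first to the sphere bundle of $W$, which by the Gysin sequence kills exactly the ideal $(e)$, and apply Lemma \ref{lem:Split} to the complement of the tautological line. Then $V$ is a sum of oriented 2-plane bundles and two trivial lines, so has the required reduction. As $\chi(N')=\chi(N)-2$, we obtain a surjection from $R^*(N \# S^k \times S^l,\star)$ to the image of $R^*(N,\star)$ in $H^*(B\Diff^+(N,\star))/(e)$, given by
$$\kappa_{p_I} \longmapsto \kappa_{p_I}, \qquad \kappa_{ep_I} \longmapsto \kappa_{ep_I}-2p_I, \qquad c \longmapsto c.$$

\end{document}
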